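# Convergence of formal CR maps, one arc at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that formal maps between real-analytic strongly pseudoconvex hypersurfaces converge, in any codimension. We restrict the map to a real arc and approximate the resulting formal arc by a convergent one. The Levi form then forces the two arcs to coincide. The argument also proves Mir's two theorems on Levi-nondegenerate hypersurfaces in codimension one. Its only tools are the implicit function theorem, Baire's theorem and Lagrange interpolation.

## 1. Introduction

Let $M\subset\mathbb C^N$ and $M'\subset\mathbb C^{N'}$, with $N,N'\ge2$, be real-analytic hypersurfaces through $0$, with real defining functions $\rho(Z,\bar Z)$ and $\rho'(X,\bar X)$. A bar over a power series conjugates its coefficients. A formal map $F\in\mathbb C[[Z]]^{N'}$ with $F(0)=0$ *sends $M$ into $M'$* if
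$$\rho'\big(F(Z),\bar F(\zeta)\big)=A(Z,\zeta)\,\rho(Z,\zeta)\tag{1}$$
for some formal series $A$.

Put
$$T=\ker\rho_Z(0),\qquad L(\xi,\eta)=\sum_{i,j}\rho_{Z_i\bar Z_j}(0)\,\xi_i\bar\eta_j .$$
The Levi form of $M$ at $0$ is $L|_T$. Define $T'$ and $L'$ in the same way for $M'$, and let $J$ be the Jacobian matrix of $F$ at $0$.

The map $F$ is *CR transversal* if $J(T_0M)\not\subset T'$. It is an *embedding* if $J$ is injective on $T_0M$. In that case $J$ is injective on $\mathbb C^N$, since every complex line meets the real hyperplane $T_0M$ nontrivially.

**Theorem A.** *If the Levi form of $M$ at $0$ is nonzero and $M'$ is strongly pseudoconvex at $0$, then every formal map sending $M$ into $M'$ converges.*

**Theorem B.** *Let $N'=N+1$, and let $M$ and $M'$ be Levi-nondegenerate at $0$. A formal map sending $M$ into $M'$ converges if it is CR transversal or an embedding.*

### Previous results

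Chern and Moser [3] proved that formal equivalences of Levi-nondegenerate hypersurfaces converge. Meylan, Mir and Zaitsev [8] treated real-algebraic targets in any codimension.

Mir [10, Theorem 1.1] proved Theorem A for embeddings, with $M$ strongly pseudoconvex and $N'=N+1$. He also proved Theorem B for transversal maps [10, Theorem 1.2], and for embeddings when $M'$ contains no smooth complex curve through $0$ [10, Theorem 1.3]. Theorems A and B therefore contain all three theorems of [10], and they show that the hypothesis on curves is unnecessary.

The strongest known results are due to Lamel and Mir. They allow any generic source of finite type and any codimension. Their targets are strongly pseudoconvex CR manifolds [5] and, more generally, real-analytic sets containing no complex curves [6]. Transversal maps between Levi-nondegenerate hypersurfaces are also treated in [6]. Theorem A is a special case of [5], and we do not reprove these more general results.

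### What is new

The contribution of this paper is the proof. The proofs in [10, 5, 6] differentiate (1) along CR vector fields. They combine a convergence criterion for the resulting systems, based on Artin's approximation theorem and iterated Segre maps, with an analysis of the degenerate systems. That analysis is a case distinction and a normalization of the map in [10]. In [5, 6] it uses generic ranks and formal deformations of the map.

We never solve a system of equations for $F$, so the question of degeneracy does not arise. We take a real arc $\gamma$ in $M$, put $a=F\circ\gamma$, and choose a convergent arc $b$ satisfying all the analytic equations that $a$ satisfies. We show that
$$\rho'(a,\bar a)=\rho'(b,\bar a)=\rho'(a,\bar b)=\rho'(b,\bar b)=0 .$$
If $b\ne a$, these identities make the leading coefficient of $b-a$ a null vector of the Levi form of $M'$. For strongly pseudoconvex $M'$ it follows that $a=b$, so $a$ converges.

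This argument needs no CR vector fields, generic ranks or deformations, and the codimension plays no role in it. It also avoids Artin's theorem in several variables and the theorem that convergence descends along maps of generic full rank. Approximation is needed only in one variable, where it follows quickly from the implicit function theorem.

### Borrowed ideas

The two lemmas of Section 2 are classical, and we prove both. Lemma 1 is the one-variable case of Artin's theorem [1], proved by a Hensel-type substitution in the spirit of Greenberg [4] and Płoski [11]. Lemma 2 is a weighted form of a result going back to Hartogs, Zorn and Lelong [7].

In Lemma 3 we replace the derivatives of $\bar F$ along the Segre variety of $0$ by convergent series. This device is Mir's [9, 10]. Considering all the relations satisfied by a formal map is in the spirit of [8, 6], and the principle that divergence yields a Levi-null direction underlies [5]. The alternating sum of the four expressions above is Calabi's diastasis [2].

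## 2. Two facts about power series

An *arc* in $\mathbb C^m$ is an element $a\in\mathbb C[[t]]^m$ with $a(0)=0$, where $t$ is a single variable. A *relation* of $a$ is a **convergent** series $R(t,X)$ with $R(t,a(t))=0$. A *model* of $a$ is a **convergent** arc $b$ such that $R(t,b(t))=0$ for every relation $R$ of $a$.

**Lemma 1.** *Every arc has models that agree with it to arbitrarily high order.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. If $a$ has no nonzero relation, its truncations are models.

Otherwise some relation $R$ has a partial derivative $R_{X_j}$ that is not a relation. Indeed, if this failed, all $X$-derivatives of every relation $R$ would be relations. Taylor's formula would then give $R(t,a(t)+X)=0$, so $R=0$.

Say $j=m$, and write $X=(X',X_m)$. Let $d$ be the order of $R_{X_m}(t,a(t))$, let $p$ be the Taylor polynomial of $a$ of degree $2d$, and put
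$$\Lambda(t,X)=p(t)+(t^{2d}X',\,t^dX_m).$$
Then $a=\Lambda(t,u)$ for an arc $u=(u',u_m)$. The series $R(t,p(t))$ has order greater than $2d$, and $R_{X_m}(t,p(t))$ has order exactly $d$. So Taylor's formula gives
$$R(t,\Lambda(t,X))=t^{2d}S(t,X),$$
where $S$ is convergent, $S(0)=0$ and $S_{X_m}(0)\ne0$.

Since $S(t,u)=0$, the implicit function theorem expresses $u_m$ as a convergent function of $(t,u')$. Thus $a=\Phi(t,u')$ with $\Phi$ convergent. Every relation of $a$ pulls back under $\Phi$ to a relation of $u'$, so $\Phi(t,\cdot)$ takes models of $u'$ to models of $a$. Now apply the induction hypothesis to the arc $u'$ in $\mathbb C^{m-1}$. ∎

**Lemma 2.** *Let $f\in\mathbb C[[u_1,\dots,u_n]]$. Suppose that*
$$f(tu_1,\dots,tu_{n-1},t^2u_n)=\sum_k P_k(u)\,t^k$$
*has positive radius of convergence for each $u$ in a nonempty open subset of $\mathbb R^n$. Then $f$ converges.*

*Proof.* The closed sets $\{u\in\mathbb R^n:|P_k(u)|\le j^k\text{ for all }k\ge1\}$, $j\in\mathbb N$, cover the open set. By Baire's theorem, one of them contains a cube.

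Let $p$ be a polynomial in one variable of degree at most $k$, and let $I\subset[-r,r]$ be a closed interval of length $h>0$. Lagrange interpolation at $k+1$ equally spaced points of $I$ bounds each coefficient of $p$ by
$$\max_I|p|\,\sum_{i=0}^k\frac{(1+r)^k}{(h/k)^k\,i!\,(k-i)!}\ \le\ \Big(\frac{2e(1+r)}{h}\Big)^k\max_I|p| .$$
Since $\deg P_k\le k$, applying this in each variable bounds the coefficients of $P_k$ by $C^k$ for $k\geq1$, with $C\ge1$ independent of $k$. Each term of $f$ of degree $m$ is a term of some $P_k$ with $k\le2m$. Hence $f$ converges. ∎

## 3. The key lemma

From now on the Levi form of $M$ at $0$ is nonzero, and $F$ satisfies (1).

**Coordinates.** Choose coordinates $Z=(z,w)\in\mathbb C^{N-1}\times\mathbb C$ with $w=2i\rho(Z,0)$, and write $\zeta=(\chi,\tau)$. Since $\rho$ is real, $\rho(0,\zeta)=-\tau/2i$. Thus $T=\{w=0\}$, and $M$ is a graph
$$\operatorname{Im}w=\varphi(z,\bar z,\operatorname{Re}w),\qquad \varphi(0)=0,\quad d\varphi(0)=0 .$$
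By a linear change of $z$, make the Levi form diagonal with $\rho_{z_1\chi_1}(0)\neq0$.

**Arcs.** Fix $x\in\mathbb C^{N-1}$ with $x_1\ne0$, and $s\in\mathbb R$. Put
$$\gamma(t)=\big(tx,\ t^2s+i\varphi(tx,t\bar x,t^2s)\big),\qquad a=F\circ\gamma .\tag{2}$$
For small real $t$ we have $\gamma(t)\in M$, so $\rho(\gamma,\bar\gamma)=0$.

There is also a convergent arc $\delta(t)=(\sigma(t),0)$ in $\mathbb C^{N-1}\times\mathbb C$ with
$$\rho(0,\delta)=\rho(\gamma,\delta)=0 .$$
Indeed, the function $t^{-1}\rho\big(\gamma(t),(\chi_1,0,\dots,0)\big)$ is holomorphic near $0$. Since $\gamma'(0)=(x,0)$, at $t=0$ it equals $\rho_{z_1\chi_1}(0)\,x_1\chi_1+O(\chi_1^2)$. The implicit function theorem gives a zero $\chi_1=\sigma_1(t)$ with $\sigma_1(0)=0$, and we take $\sigma=(\sigma_1,0,\dots,0)$.

**Segre varieties.** The implicit function theorem also defines two convergent maps:

- $\lambda(Z,\chi)$ is the solution $\zeta$ of $\rho(Z,\zeta)=0$ whose first $N-1$ coordinates are $\chi$.
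- $\Gamma(t,z)$ is the solution $Z$ of $\rho(Z,\delta(t))=0$ whose first $N-1$ coordinates are $z$.

Uniqueness of these solutions gives
$$\Gamma(t,0)=0,\qquad \Gamma(t,tx)=\gamma(t),\qquad \lambda\big(\Gamma(t,z),\sigma(t)\big)=\delta(t),\tag{3}$$
$$\lambda(\gamma(t),t\bar x)=\bar\gamma(t),\qquad \lambda(0,\chi)=(\chi,0).\tag{4}$$
Geometrically, $\Gamma(t,\cdot)$ parametrizes a Segre variety passing through both $0$ and $\gamma(t)$.

Define the formal series
$$G(X,Z,\chi)=\rho'\big(X,\bar F(\lambda(Z,\chi))\big).$$
By (1), $G(F(Z),Z,\chi)=0$. In particular $G(a(t),\gamma(t),\chi)=0$. This equation for $a$ may have divergent coefficients, but models of $a$ still satisfy it.

**Lemma 3.** *If $b$ is a model of $a$, then $G(b(t),\gamma(t),\chi)=0$ in $\mathbb C[[t,\chi]]$.*

*Proof.* Expand $G(X,\Gamma(t,z),\sigma(t)+y)$ in powers of $y\in\mathbb C^{N-1}$, and fix a multi-index $\alpha$. By (3), the argument of $\bar F$ at $y=0$ is $\delta(t)$, which does not depend on $z$. By the chain rule, the coefficient of $y^\alpha$ therefore has the form $R(t,z,X,c(t))$, where $R(t,z,X,Y)$ is convergent and $c$ is the arc
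$$c(t)=\Big((\partial^\beta\bar F)(\delta(t))-(\partial^\beta\bar F)(0)\Big)_{|\beta|\le|\alpha|}.$$
Since $G(F(Z),Z,\chi)=0$, we have
$$R\big(t,z,F(\Gamma(t,z)),c(t)\big)=0 .\tag{5}$$

Write
$$R\big(t,z,F(\Gamma(t,z)),Y\big)=\sum_\nu R_\nu(t,Y)\,z^\nu .$$
Because $\Gamma(t,0)=0$, the coefficient $R_\nu$ is unchanged when $F$ is replaced by its Taylor polynomial of degree $|\nu|$. So every $R_\nu$ converges, and by (5) it is a relation of $c$. Hence (5) remains true when $c$ is replaced by any model $\tilde c$ of $c$. Setting $z=tx$ then gives
$$R\big(t,tx,a(t),\tilde c(t)\big)=0 .$$

Thus the convergent series $R(t,tx,X,\tilde c(t))$ is a relation of $a$, and so
$$R\big(t,tx,b(t),\tilde c(t)\big)=0 .$$
By Lemma 1, $\tilde c$ can be chosen to agree with $c$ to any order. Therefore $R(t,tx,b(t),c(t))=0$.

This holds for every $\alpha$, so $G(b(t),\gamma(t),\sigma(t)+y)=0$. Finally, substitute $y=\chi-\sigma(t)$. ∎

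## 4. Proof of Theorem A

If $M'$ is strongly pseudoconvex, then $L'$ is definite on $T'$. So Theorem A is immediate from the next proposition. Identity (6) is needed only for Theorem B.

**Proposition 4.** *If $F$ diverges, there is a nonzero $v\in T'$ with $L'(v,v)=0$. Moreover, $v$ can be chosen so that*
$$\rho'_X\big(0,\bar F(\chi,0)\big)\,v=0\quad\text{in }\mathbb C[[\chi]].\tag{6}$$

*Proof.* The series $f(z,\chi,s)=F(z,s+i\varphi(z,\chi,s))$ diverges, because $f(z,0,s)$ is $F$ composed with a local biholomorphism. The arcs in (2) are $a(t)=f(tx,t\bar x,t^2s)$. Apply Lemma 2 to the components of $f$ in the linear coordinates $\big(\frac{z+\chi}2,\frac{z-\chi}{2i},s\big)$. It shows that $a$ diverges for some $(x,s)$ with $x_1\ne0$. Fix such an $(x,s)$.

By Lemma 1, $a$ has a model $b$. Since $b$ converges, $b\neq a$, and we can write
$$b-a=v\,t^k+O(t^{k+1}),\qquad v\ne0 .$$
By Lemma 3, $G(b,\gamma,\chi)-G(a,\gamma,\chi)=0$. The coefficient of $t^k$ in this identity is $G_X(0,0,\chi)\,v=0$, which is (6). Setting $\chi=0$ in (6) gives $v\in T'$.

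Next put $\chi=t\bar x$ in $G(a,\gamma,\chi)=0$ and in $G(b,\gamma,\chi)=0$. By (4),
$$\rho'(a,\bar a)=0,\qquad \rho'(b,\bar a)=0 .$$
Since $\rho'$ is real, conjugating the second identity gives $\rho'(a,\bar b)=0$. Now $\bar b$ converges, so $\rho'(X,\bar b(t))$ is a relation of $a$. Hence $\rho'(b,\bar b)=0$ as well.

By Taylor's formula,
$$0=\rho'(b,\bar b)-\rho'(b,\bar a)-\rho'(a,\bar b)+\rho'(a,\bar a)=\sum_{i,j}h_{ij}(t)\,(b_i-a_i)(\bar b_j-\bar a_j),$$
where $h_{ij}\in\mathbb C[[t]]$ and $h_{ij}(0)=\rho'_{X_i\bar X_j}(0)$. The coefficient of $t^{2k}$ gives $L'(v,v)=0$. ∎

## 5. Proof of Theorem B

Suppose that $F$ diverges, and take $v$ from Proposition 4. Define the row vectors
$$\ell(\chi)=\rho_Z\big(0,(\chi,0)\big),\qquad \ell'(\chi)=\rho'_X\big(0,\bar F(\chi,0)\big),$$
and put $A_0(\chi)=A(0,(\chi,0))$. Differentiate (1) with respect to $Z$ at $Z=0$, $\zeta=(\chi,0)$, where $\rho$ vanishes. This gives
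$$\ell'(\chi)\,J=A_0(\chi)\,\ell(\chi).\tag{7}$$

Write $\eta=(\bar\chi,0)\in T$. For vectors $\xi\in\mathbb C^N$ and $\xi'\in\mathbb C^{N+1}$, the linear terms of $\ell(\chi)\xi$ and $\ell'(\chi)\xi'$ are $L(\xi,\eta)$ and $L'(\xi',J\eta)$ respectively. In particular, (6) gives $L'(v,JT)=0$.

*Case 1: $A(0)\ne0$.* Apply (7) to $\xi\in T$. The constant terms give $JT\subset T'$, and the linear terms give
$$L'(J\xi,J\eta)=A(0)\,L(\xi,\eta)\qquad(\xi,\eta\in T).$$
So $JT$ is a hyperplane of $T'$ on which $L'$ is nondegenerate. As $v$ is nonzero and orthogonal to $JT$, we have $T'=JT\oplus\mathbb Cv$. But $L'(v,v)=0$, so $v$ is orthogonal to all of $T'$. This contradicts the nondegeneracy of $M'$.

*Case 2: $A(0)=0$.* By (7), $J\mathbb C^N\subset T'$. So $F$ is not transversal, and by hypothesis it is an embedding. Since $\dim T'=N$, we get $J\mathbb C^N=T'$, and $v=J\xi$ for some $\xi\ne0$. By (6) and (7),
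$$A_0(\chi)\cdot\ell(\chi)\xi=0 .$$
The series $\ell(\chi)\xi$ is nonzero. Indeed, its constant term is nonzero if $\xi\notin T$, and its linear term is nonzero if $\xi\in T$, because $M$ is Levi-nondegenerate. Hence $A_0=0$, and (7) becomes $\ell'(\chi)J=0$. The linear terms now give $L'(T',JT)=0$. Since $0\ne JT\subset T'$, this again contradicts the nondegeneracy of $M'$. ∎
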